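# A short proof that nuclear C\*-algebras have the Haagerup property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki proved that a unital nuclear C\*-algebra has the Haagerup property with respect to every faithful tracial state. His proof uses Connes's theorem that injective von Neumann algebras are hyperfinite. We give a one-page proof that uses no von Neumann algebras. The approximating maps are given by a formula, and their convergence follows from the Cauchy–Schwarz inequality for matrices.

## 1. Introduction

Throughout, $A$ is a unital C\*-algebra, not necessarily separable, and $\tau$ is a faithful tracial state on $A$. We write $\|a\|_2=\tau(a^*a)^{1/2}$, and $L^2(A)$ for the completion of $A$ in this norm. The symbol $\operatorname{Tr}$ denotes the unnormalized trace, and $\|x\|_{\rm HS}=\operatorname{Tr}(x^*x)^{1/2}$. "Unital completely positive" is abbreviated to u.c.p.

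If $T\colon A\to A$ is u.c.p. and $\tau\circ T\le\tau$, then the Schwarz inequality $T(a)^*T(a)\le T(a^*a)$ shows that $T$ extends to a contraction on $L^2(A)$. Following Dong [Do], the pair $(A,\tau)$ has the **Haagerup property** if there is a net $(T_i)$ of such maps, each compact on $L^2(A)$, with $\|T_i(a)-a\|_2\to0$ for all $a\in A$.

The algebra $A$ is **nuclear** if its identity map is a point-norm limit of compositions $\psi\circ\varphi$ of u.c.p. maps $\varphi\colon A\to M_n$ and $\psi\colon M_n\to A$ [BO, Definition 2.3.1 and Proposition 2.2.6].

**Theorem 1** (Suzuki [Su, Theorem 3.6]). *If $A$ is nuclear, then $(A,\tau)$ has the Haagerup property. More precisely, there is a net of finite rank u.c.p. maps $T_i\colon A\to A$ with $\tau\circ T_i=\tau$ and $\|T_i(a)-a\|_2\to0$ for all $a\in A$.*

The difficulty is the condition on the trace. For example, the usual approximations of $C[0,1]$ are $f\mapsto\sum_j f(t_j)p_j$, where $(p_j)$ is a partition of unity. They are not even bounded for the $L^2$-norm of Lebesgue measure.

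### Previous work

The only proof of Theorem 1 that I know in the literature is Suzuki's. It has four steps.

1. Pass to the von Neumann algebra generated by $A$ on $L^2(A)$, which is injective.
2. Apply Connes's theorem [Co] to its finitely generated subalgebras, obtaining trace-preserving conditional expectations onto finite-dimensional algebras.
3. Move these algebras back into $A$ by completely positive maps, using $A^{**}$, Kaplansky's density theorem and a Hahn–Banach argument.
4. Correct the resulting errors in the trace and the unit.

There are related results for von Neumann algebras. Haagerup [Ha] constructed trace-preserving matrix factorizations of injective II$_1$ factors as a step in his proof of Connes's theorem; see [ZF] for a generalization. Bannon and Fang [BF] removed the trace condition from the Haagerup property for finite von Neumann algebras. A proof of Theorem 1 based on these results would still have to pass to the weak closure and then return to $A$.

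### What is new

The new contribution is the proof in Section 2, which needs none of the four steps. Given an approximation $\psi\circ\varphi$, we keep $\psi$ and replace $\varphi$ by the normalized adjoint of $\psi$. The new composition takes values in $A$, is unital, and preserves the trace exactly. In the example above, this amounts to replacing the value $f(t_j)$ by the average $\tau(fp_j)/\tau(p_j)$.

The normalized adjoint is a known construction. It is the dual map of Accardi–Cecchini [AC] and Petz [Pe], and as I recall it is also used in [Ha]. Inequality (1) below is an analogue of Barnum and Knill's theorem [BK] that this map reverses a quantum channel almost optimally.

Section 2 is the entire proof of Theorem 1. The other two sections are supplements. Section 3 proves, again without Connes's theorem, the extension to injective weak closures that Suzuki notes after his proof. Section 4 gives a direct proof of his rigidity theorem for property (T).

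## 2. The proof

**Lemma 2.** *Let $\psi\colon M_n\to A$ be a u.c.p. map such that the state $\tau\circ\psi$ is faithful. Then there is a finite rank u.c.p. map $T\colon A\to A$ with $\tau\circ T=\tau$ and*
$$
\tau(a^*T(a))\ \ge\ |\tau(a\,\psi(x))|^2\qquad(a\in A,\ x\in M_n,\ \|x\|\le1).\tag{1}
$$

*Proof.* Define the adjoint $S\colon A\to M_n$ of $\psi$ by
$$
\operatorname{Tr}(S(a)x)=\tau(a\,\psi(x))\qquad(a\in A,\ x\in M_n).\tag{2}
$$
For $a_1,\dots,a_m\in A$ and column vectors $\xi_1,\dots,\xi_m\in\mathbb C^n$, the block matrix $[\psi(\xi_j\xi_i^*)]_{j,i}$ is positive, so
$$
\sum_{i,j}\xi_i^*\,S(a_i^*a_j)\,\xi_j=\tau\Big(\sum_{i,j}a_j\,\psi(\xi_j\xi_i^*)\,a_i^*\Big)\ge0 .
$$
Thus $S$ is completely positive. By (2), $h=S(1)$ is the density matrix of the faithful state $\tau\circ\psi$. Hence $h$ is invertible and $\operatorname{Tr}h=1$. Put
$$
\boxed{\,T(a)=\psi\big(h^{-1/2}S(a)h^{-1/2}\big).\,}
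$$
This map is u.c.p. and has finite rank. By (2),
$$
\tau(T(a))=\operatorname{Tr}\big(h\,h^{-1/2}S(a)h^{-1/2}\big)=\operatorname{Tr}S(a)=\tau(a).
$$

To prove (1), set $y=h^{-1/4}S(a)h^{-1/4}$ and $z=h^{1/4}xh^{1/4}$. By (2) again,
$$
\tau(a^*T(a))=\operatorname{Tr}\big(S(a)^*h^{-1/2}S(a)h^{-1/2}\big)=\|y\|_{\rm HS}^2,
\qquad
\tau(a\,\psi(x))=\operatorname{Tr}(yz).
$$
Moreover,
$$
\|z\|_{\rm HS}^2=\operatorname{Tr}\big(x^*h^{1/2}\,xh^{1/2}\big)\le\|x^*h^{1/2}\|_{\rm HS}\,\|xh^{1/2}\|_{\rm HS}\le\operatorname{Tr}h=1 .
$$
So (1) follows from $|\operatorname{Tr}(yz)|\le\|y\|_{\rm HS}\|z\|_{\rm HS}$. ∎

*Proof of Theorem 1.* Let $F\subset A$ be a finite set of unitaries, and let $0<\varepsilon<1$. Choose u.c.p. maps $\varphi\colon A\to M_n$ and $\psi\colon M_n\to A$ with $\|\psi(\varphi(u^*))-u^*\|<\varepsilon$ for $u\in F$. The contractions $x_u=\varphi(u^*)$ satisfy
$$
|\tau(u\,\psi(x_u))|>1-\varepsilon\qquad(u\in F).\tag{3}
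$$
Replace $\psi$ by $(1-t)\psi+\frac tn\operatorname{Tr}(\cdot)1$, with $t>0$ so small that (3) still holds. Then $\tau\circ\psi$ is faithful. For $u\in F$, the map $T$ of Lemma 2 satisfies
$$
\|T(u)-u\|_2^2\ \le\ 2-2\,\tau(u^*T(u))\ \le\ 2-2(1-\varepsilon)^2\ \le\ 4\varepsilon .
$$
Since the unitaries span $A$, these maps, indexed by the pairs $(F,\varepsilon)$, form the required net. Their extensions to $L^2(A)$ have finite rank, so they are compact. ∎

## 3. Supplement: injective weak closure

Let $A$ act on $H=L^2(A)$ by left multiplication, and put $M=A''$. The vector $1\in H$ extends $\tau$ to a normal tracial state on $M$. The algebra $M$ is *injective* if there is a conditional expectation $E\colon B(H)\to M$. Suzuki observes that his proof needs only this property, and he uses that observation in [Su, Corollary 3.7]. Our method gives the same generality.

**Theorem 3** (Suzuki). *If $M$ is injective, then the conclusion of Theorem 1 holds.*

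This also covers the tensor product definition of nuclearity, without using its equivalence with the definition above. Under that definition, the product representation of $M\odot A^{\rm op}$ on $H$ is continuous for the minimal norm. By Arveson's extension theorem it extends to a u.c.p. map on $B(H)\otimes_{\min}A^{\rm op}$. The restriction to $B(H)\otimes1$ is a conditional expectation onto the commutant of the right action of $A$, which is $M$ [BO, Proposition 3.6.5 and Theorem 6.1.4].

To prove Theorem 3 we obtain (3) by the standard convexity argument for hypertraces, due to Day and Connes. Write $\|\cdot\|_1$ for the trace norm. We use the Powers–Størmer inequality [BO, Proposition 6.2.4]: positive trace class operators $\rho,\sigma$ satisfy
$$
\|\rho^{1/2}-\sigma^{1/2}\|_{\rm HS}^2\le\|\rho-\sigma\|_1 .
$$

*Proof.* Fix $F$ and $\varepsilon$ as before. It suffices to find a u.c.p. map $\psi\colon M_n\to A$ and contractions $x_u\in M_n$ satisfying (3).

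*Step 1: an almost invariant density operator.* Let $\mathcal C$ be the set of trace-one operators on $H$ of the form
$$
\rho=\sum_{i=1}^n\langle\,\cdot\,,y_i\rangle y_i,\qquad\text{where } y_i\in A\text{ and }k=\sum_i y_iy_i^*\text{ is invertible}.
$$
For such $\rho$ we have $\operatorname{Tr}(\rho b)=\tau(kb)$ for all $b\in M$. The set $\mathcal C$ is convex. It is trace-norm dense in the density operators, because $A$ is dense in $H$ and one can append a small multiple of $1$ to the list $(y_i)$ and renormalize. Hence $\mathcal C$ is weak\* dense in the state space of $B(H)$.

The state $\tau\circ E$ extends $\tau$ and is invariant under conjugation by unitaries of $M$. Take a net in $\mathcal C$ converging to it. Along this net, $u\rho u^*-\rho\to0$ weakly in the trace class for each $u\in F$, and $\tau((k-1)\,\cdot\,)\to0$ weakly in $M_*$. A convex set has the same weak and norm closures. So for any $\delta>0$ there is $\rho\in\mathcal C$ with
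$$
\|u\rho u^*-\rho\|_1<\delta\quad(u\in F),\qquad\tau(|k-1|)<\delta .
$$

*Step 2: normalization.* The operators $\rho^{1/2}$ and $k^{-1/2}\rho^{1/2}$ have Hilbert–Schmidt norm one, and
$$
\|k^{-1/2}\rho^{1/2}-\rho^{1/2}\|_{\rm HS}^2=\tau\big((1-k^{1/2})^2\big)\le\tau(|1-k|)<\delta .
$$
Hence $\|k^{-1/2}\rho k^{-1/2}-\rho\|_1\le2\sqrt\delta$. Choose $\delta$ with $\delta+4\sqrt\delta<\varepsilon$, and replace each $y_i$ by $k^{-1/2}y_i$. We now have
$$
\sum_iy_iy_i^*=1,\qquad\|u\rho u^*-\rho\|_1<\varepsilon\quad(u\in F).
$$

*Step 3: the map $\psi$.* The formula $\psi(x)=\sum_{i,j}x_{ij}\,y_iy_j^*$ defines a u.c.p. map $M_n\to A$. Define $Y\colon\mathbb C^n\to H$ by $Ye_i=y_i$. Then $YY^*=\rho$ and $\tau(a\,\psi(x))=\operatorname{Tr}(Y^*aYx)$.

Let $Y=\rho^{1/2}V$ be the polar decomposition, so that $YV^*=VY^*=\rho^{1/2}$. The contractions $x_u=V^*u^*V$ satisfy
$$
\tau(u\,\psi(x_u))=\operatorname{Tr}\big(\rho^{1/2}u\rho^{1/2}u^*\big)=1-\tfrac12\|u\rho^{1/2}u^*-\rho^{1/2}\|_{\rm HS}^2>1-\varepsilon,
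$$
by the Powers–Størmer inequality. This is (3). ∎

## 4. Supplement: the rigidity theorem

Let $B\subset A$ be a C\*-subalgebra. As in [LN] and [Su], the pair $(A,B)$ has *relative property (T)* if for every $\varepsilon>0$ there are a finite set $Q\subset A$ and $\delta>0$ with the following property. In any Hilbert $A$-bimodule, every unit vector $\xi$ with $\|a\xi-\xi a\|<\delta$ for all $a\in Q$ lies within $\varepsilon$ of a $B$-central unit vector.

**Theorem 4** (Suzuki [Su, Theorem 4.7]). *If $(A,\tau)$ has the Haagerup property and $(A,B)$ has relative property (T), then $B$ is residually finite dimensional.*

Suzuki transfers both hypotheses to von Neumann algebras and applies a theorem of Popa [Po]. The underlying idea, which goes back to Connes and Jones [CJ], can instead be applied directly to $A$ and combined with a standard averaging argument. I claim no new idea in this section.

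*Proof.* Let $U$ be the unitary group of $B+\mathbb C1$. Let $P$ be the projection of $L^2(A)$ onto the closed span of all finite-dimensional $B$-invariant subspaces. It suffices to show that $P1=1$. Indeed, if $b\in B$ vanishes in every finite-dimensional representation, then $bP=0$. So $\|b\|_2=\|bP1\|_2=0$, and $b=0$.

Let $T$ be a member of a net witnessing the Haagerup property. The positive functional $\tau-\tau\circ T$ vanishes at $1$, so $\tau\circ T=\tau$. Separating and completing $A\odot A$ for the form
$$
\langle a\otimes b,\,c\otimes d\rangle=\tau(d^*T(c^*a)b)
$$
gives a Hilbert $A$-bimodule. Its unit vector $\xi=1\otimes1$ satisfies
$$
\|a\xi-\xi a\|^2=2\|a\|_2^2-2\operatorname{Re}\tau(a^*T(a))\ \ge\ \|T(a)-a\|_2^2 .
$$
The middle expression tends to $0$ along the net. Given $\varepsilon>0$, we can therefore choose $T$ so that $\xi$ is within $\varepsilon$ of a $B$-central vector. Then $\|T(u)-u\|_2\le2\varepsilon$ for all $u\in U$.

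By compactness, there is a finite rank projection $p$ on $L^2(A)$ with $\|(1-p)T\|\le\varepsilon$. Thus each vector $u\in U$ is within $3\varepsilon$ of the range of $p$. Equivalently,
$$
\langle u^*pu\,1,1\rangle\ge1-9\varepsilon^2\qquad(u\in U).
$$

Let $q$ be the unique element of least Hilbert–Schmidt norm in the Hilbert–Schmidt closed convex hull of $\{u^*pu:u\in U\}$. Then $q$ is compact, $0\le q\le1$, and $\langle q1,1\rangle\ge1-9\varepsilon^2$. By uniqueness, $q$ commutes with $U$, and hence with $B$. Its eigenspaces for nonzero eigenvalues are therefore finite dimensional and $B$-invariant, so $q\le P$. It follows that $\langle P1,1\rangle\ge1-9\varepsilon^2$ for every $\varepsilon>0$, and $P1=1$. ∎
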